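# Controlling slightly entangled many-body systems using certified reduced-order models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Local control of a many-body system becomes much cheaper if the uncontrolled part is replaced by a small effective environment. Existing tensor-network constructions do not bound the worst-case error over controls. We give an algorithm whose output is certified to have error at most $\epsilon$ under *every* $N$-step protocol, including protocols with feedback and unlimited quantum memory. The dimension of the model is at most twice that of any closed model with error $\epsilon/(4\sqrt N)$. The algorithm uses a semidefinite program to find the protocol that leaks most out of the current model, and simulates the full system only under such protocols. For a chain of $n$ spins that stays close to Schmidt rank $\chi$ under all protocols, its total cost is polynomial in $n$, $N$, $\chi$ and $\log(1/\epsilon)$. Globally optimal protocols for state preparation, cooling and information transfer in such chains can therefore be approximated in polynomial time. The same optimization without controller memory is NP-hard. We also give an example in which environment-network truncation needs an exponentially larger model than ours.

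## I. Introduction

In many experiments only a small part of an interacting quantum system can be addressed, and the rest must be steered through it. Numerical design of the controls usually combines a tensor-network simulation with a local search [2,3]. The simulation is repeated for every candidate, and the search gives no bound on the distance from the optimum.

Luchnikov, Gavreev and Fedorov [1] proposed to compress the environment once and then optimize on the resulting reduced-order model. They demonstrated the method numerically on spin chains. Their error bound, however, is an average over the inputs to the environment, whereas an optimizer looks for exceptional inputs. They also do not bound the size of the model, the cost of building it, or the suboptimality of the protocol found.

For a single prescribed evolution, low entanglement is known to imply efficient simulation [4,5]. An analogous principle for optimal control has been argued from parameter counting and smoothed complexity [6,7], without a worst-case algorithm. Global optima can be obtained from semidefinite programs (SDPs), but their size is exponential either in the number of time steps [8] or in the number of spins [9,10].

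Here we prove such a principle for local control. If no protocol can strongly entangle a chain, then one model valid for all protocols can be built in polynomial time, and the best protocol can be computed from it. The model has the same form as that of Ref. [1] and is nearly as small as possible. To our knowledge, this is the first polynomial-time guarantee for either task that rests only on an entanglement bound. All results are analytical.

Section II describes the construction for a general environment, and Sec. III applies it to spin chains. Section IV treats optimal control, and Sec. V discusses limitations. The formal algorithm and the longer proofs are in the appendices.

## II. Building a model valid for all controls

A target system $S$ of dimension $d$ interacts with a finite-dimensional environment $E$ through unitaries $U_1,\dots,U_N$. The environment starts in a pure state $\psi_E$. A *protocol* consists of a memory $A$ of any finite dimension and unitaries $u_1,\dots,u_N$ on $A\otimes S$. It produces the states

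$$\psi_0=|0\rangle_{AS}\otimes\psi_E,\qquad \psi_k=U_ku_k\psi_{k-1}.\tag{1}$$

Identity factors are omitted throughout. Measurements, resets and feedback are included, since their records can be kept in $A$. The gate sequences of Ref. [1] are the *memoryless* protocols, with $\dim A=1$.

A (closed) *model* consists of spaces $F_k$ of dimensions $R_k$, with $F_0=\mathbb C$, and linear maps $W_k:S\otimes F_{k-1}\to S\otimes F_k$. Its states are $\phi_0=|0\rangle_{AS}$ and $\phi_k=W_ku_k\phi_{k-1}$. The model is *projected* if

$$W_k=w_k^\dagger U_kw_{k-1}\tag{2}$$

for isometries $w_k:F_k\to E$, with $w_0=\psi_E$. A projected model is *$\epsilon$-accurate* if

$$\|\psi_k-w_k\phi_k\|\le\epsilon\quad\text{for all protocols and all }k\le N.\tag{3}$$

This condition controls the whole many-body state, including the environment.

For $\rho\ge0$, let $\operatorname{tail}_r(\rho)$ be the sum of its eigenvalues after the $r$ largest. Ky Fan's principle gives

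$$\operatorname{tail}_r(\rho)=\min\{\operatorname{Tr}(1-Q)\rho:\ 0\le Q\le1,\ \operatorname{Tr}Q\le r\}.\tag{4}$$

If $\rho$ is the marginal of a bipartite vector, this is also the squared distance of that vector from Schmidt rank at most $r$. With $\rho_k=\operatorname{Tr}_{AS}|\psi_k\rangle\langle\psi_k|$, define

$$r(\gamma)=\min\{r\ge1:\ \operatorname{tail}_r(\rho_k)\le\gamma^2\text{ for all protocols and all }k\le N\}.\tag{5}$$

This quantity limits every model, projected or not. Suppose a model always predicts the state of $AS$ within Bures distance $\gamma<1$, meaning that the true and predicted operators have purifications at distance at most $\gamma$. The prediction has rank at most $R_k$, so

$$\max_kR_k\ge r(\gamma).\tag{6}$$

We access the environment through a *$\delta$-simulator*. Given one protocol, it returns vectors $\hat\psi_k$ with $\|\hat\psi_k\|\le1$ and $\|\hat\psi_k-\psi_k\|\le\delta$. Their environment components $\langle j|_{AS}\hat\psi_k$, and $\psi_E$, may be stored in any format that allows inner products and matrix elements of $U_k$ to be evaluated.

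For $0<\epsilon\le1$, put

$$\alpha=\frac{\epsilon}{4\sqrt N},\qquad \lambda=\frac{\alpha^2}{17N},\qquad L=\Big\lceil\ln\frac N\lambda\Big\rceil,\qquad \delta=\sqrt{\frac{\lambda}{40NL}}.\tag{7}$$

Thus $L=O(\log(2N/\epsilon))$ and $\delta=\Theta(\epsilon N^{-3/2}L^{-1/2})$.

**Theorem 1.** *Given $\epsilon$ and a $\delta$-simulator, the algorithm of Appendix B returns an $\epsilon$-accurate projected model with*

$$R_k\le2\,r\!\left(\frac{\epsilon}{4\sqrt N}\right)\quad\text{for all }k.\tag{8}$$

*Let $r=r(\delta)$. The algorithm calls the simulator fewer than $10NrL$ times, on protocols with $\dim A\le2dr$. It needs $\operatorname{poly}(N,d,r,L)$ further operations, inner products and matrix elements. It does not need to know $r$. Whenever it halts, Eq. (3) holds even if the simulator was inaccurate.*

The dimension and geometry of $E$ do not enter these counts. By Eqs. (6) and (8), the model needs at most one qubit more than any model of error $\epsilon/(4\sqrt N)$. Running times refer to the usual arithmetic model, in which dense spectral decompositions have polynomial cost. SDPs are solved only to finite accuracy (Appendix A).

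The construction is based on the *leakage* $p=1-\|\phi_N\|^2$, the norm lost by a projected model. Its maximum over all protocols is an SDP on the small spaces $S\otimes F_k$. A small maximum certifies the model. A large maximum comes with a protocol that drives the true environment out of the retained subspaces. We simulate that protocol and update the subspaces with the states it produces. A determinant argument limits the number of updates, and a final convex program removes unnecessary directions.

The truncation of Ref. [1] instead keeps the leading eigenvectors of an environment state propagated by

$$\Psi_k(\rho)=\operatorname{Tr}_S\big[U_k(1/d\otimes\rho)U_k^\dagger\big].\tag{9}$$

This is the evolution under a single protocol, which places half of a fresh maximally entangled pair in $S$ at every step. The Frobenius-norm bound of Ref. [1] is Eq. (3) for that protocol alone. The difference can be exponential, as Appendix D shows.

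**Proposition 1.** *For every $m\ge1$ there is an environment coupled to a qubit, with $N=3m+2$ and $r(2^{-m/2})\le N$, for which the following holds. At every tolerance, the truncation of Ref. [1] either keeps more than $2^{m-1}$ dimensions, or predicts probability at most $6N2^{-m}$ for an event whose true probability under a memoryless protocol is $1-2^{-m}$.*

In this example Theorem 1 gives dimension at most $2N$ for every $\epsilon\ge4\sqrt N\,2^{-m/2}$.

Influence-functional methods [11,12] also use singular-value truncation. Rigorous size bounds for them are known in special cases such as Gaussian baths [13]. For time-independent chains, Mackay *et al.* [14] construct the full propagator at cost $n\exp[\tilde O(T+\sqrt{\log(n/\epsilon)})]$. This bound is exponential in the evolution time $T$, however little entanglement is produced. Exact reductions of controlled Markovian dynamics are studied in Ref. [15].

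The closest work is that of Sundar and Elliott [16]. They truncate an explicitly given quantum memory using a reference input process, and bound the error of an experiment by the weight discarded in it. They obtain a bound uniform over experiments when the retention probability is independent of state and input. Theorem 1 needs neither that condition nor an explicit matrix representation of the environment.

Several of our ingredients have earlier sources. Selecting simulations by an error indicator is the idea of greedy reduced-basis methods [17], which have been combined with tensor networks for ground states [18]. Planning to escape the known part of a model comes from reinforcement learning [19], and the determinant potential is standard for linear bandits [20]. The final convex program is of the type used to approximate widths of point sets [21]. Our contribution is to combine these with an efficient search over all quantum protocols, in place of a training set, and to prove that the result is small and certified.

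## III. Reduced-order modeling of slightly entangled chains

Consider a chain of $n\ge2$ sites, each of dimension at most $q$. Any site may be the target. Each $U_k$ consists of single-site gates and at most one gate on each bond, in any order. This includes the Heisenberg and Floquet circuits of Ref. [1]. The state $\psi_E$ is a matrix product state (MPS) of bond dimension at most $\chi$.

Regard $A$ as part of the target site. We call the chain *$(\chi,\zeta)$-entangled* if, for every protocol, time $k\le N$ and bond, $\psi_k$ is within $\zeta$ of a vector of Schmidt rank at most $\chi$ across that bond. The approximating vectors may depend on the protocol and need not be known.

**Theorem 2.** *Suppose the chain is $(\chi,\zeta)$-entangled with*

$$\zeta=\frac{\delta}{2nN}=\Theta\!\left(\frac{\epsilon}{nN^{5/2}\sqrt L}\right).\tag{10}$$

*From the gates, $\psi_E$, $\chi$ and $\epsilon$, an $\epsilon$-accurate model satisfying Eq. (8) can be computed in time $\operatorname{poly}(n,N,q,\chi,\log(1/\epsilon))$. Its dimensions are at most $2\chi^2$, or $2\chi$ if the target is an end site. The columns of each $w_k$ are MPSs of polynomial bond dimension.*

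The proof is in Appendix C. Its main task is to supply a simulator whose cost follows from the entanglement of the *exact* states. We use soft thresholding of Schmidt coefficients, following Refs. [22,23]. The same appendix verifies two sufficient conditions.

**Corollary 1.** *Let $\psi_E$ be a product state.*

*(a) Fix $0<a<1$. If no protocol raises the Rényi entropy of order $a$ across any bond above $s$, the model can be computed in time $\operatorname{poly}(n,N,q,e^s,1/\epsilon)$.*

*(b) Let a qubit chain be divided by weak bonds into segments of at most $\ell$ sites. Write each gate on a weak bond as $\exp[-i(H_0+\sum_\mu J_\mu\sigma^\mu\otimes\sigma^\mu)]$, where $H_0$ is a sum of on-site terms. Suppose that on each weak bond the total of $\sum_\mu|J_\mu|$ over all steps is at most $\Gamma$. Then the model can be computed in time $e^{O(\ell+\Gamma)}\operatorname{poly}(n,N,1/\epsilon)$, whatever the other gates are.*

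Condition (b) can be checked from the gates. It gives polynomial time when $\ell$ and $\Gamma$ are both logarithmic, even if the dynamics within each segment is chaotic. By comparison, a light cone extending over $\Gamma$ segments has Hilbert-space dimension up to $2^{\ell\Gamma}$.

## IV. Many-body optimal control with global guarantees

### A. Optimization on the model

Consider the objective

$$J=\sum_{k=1}^N\langle\psi_k|O_k|\psi_k\rangle,\qquad\sum_k\|O_k\|\le1,\tag{11}$$

where the $O_k$ are Hermitian matrix product operators on the whole chain, of bond dimension at most $b$. Let $J^*$ be the supremum over all protocols.

**Theorem 3.** *Under the assumptions of Theorem 2, a protocol with $J\ge J^*-5\epsilon$ can be computed in time $\operatorname{poly}(n,N,q,\chi,b,\log(1/\epsilon))$. Its memory has dimension at most $2d\,r(\alpha)\le2d\chi^2$.*

*Proof.* Build the model and compute $\tilde O_k=w_k^\dagger O_kw_k$ by MPS contraction. Put $\tilde J=\sum_k\langle\phi_k|\tilde O_k|\phi_k\rangle$. Both vectors in Eq. (3) have norm at most one, so every protocol satisfies

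$$|J-\tilde J|\le2\epsilon.\tag{12}$$

By Lemma 1 of Appendix A, maximizing $\tilde J$ over protocols is the SDP of maximizing $\sum_k\operatorname{Tr}(\tilde O_kW_k\sigma_kW_k^\dagger)$ subject to Eq. (A1). That lemma yields a protocol within $\epsilon$ of the maximum, with memory dimension $d\max_kR_k$. Applying Eq. (12) twice finishes the proof. ∎

### B. State preparation and information transfer

Taking $O_N$ to be the projector on a target MPS gives optimal state preparation. Taking it to be minus a normalized local Hamiltonian gives optimal cooling. Such many-body objectives were proposed as future work in Ref. [1].

The transfer problem of Ref. [1] is also covered. Suppose Alice controls $S$ and wants to recover the initial state of Bob's qubit at the end of the chain. Append an idle reference qubit, maximally entangled with Bob's, and add a last step $U_N=1$ in which Alice can decode. Let $O_N$ project on the maximally entangled state of $S$ and the reference, so that $b\le4$. Then $J$ is the entanglement fidelity of the transfer. If the extended chain satisfies the assumption, Theorem 3 gives the best achievable fidelity and a protocol attaining it up to $5\epsilon$.

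### C. Memoryless control

Equation (12) holds in particular for memoryless protocols. The gradient search of Ref. [1] can therefore run on our model with every evaluation certified. The SDP value plus $2\epsilon$ is an upper bound on what that search could achieve. Finding the memoryless optimum is a harder problem.

**Proposition 2.** *Finding a memoryless protocol whose value of $J$ is within $1/40$ of the best memoryless value is NP-hard. This holds even for $d=n=2$, $\zeta=0$ and polynomially bounded $q$, $\chi$ and $b$.*

The proof is in Appendix D. Unless P = NP, Theorem 3 thus has no memoryless counterpart in the same generality, although it uses only $O(\log(d\chi))$ memory qubits.

## V. Discussion and outlook

We have shown that the ability to simulate a locally controlled system one protocol at a time yields a certified model for all protocols. The number of simulations is nearly linear in each of the duration and the reachable Schmidt rank. For slightly entangled chains, both model reduction and global optimal control take polynomial time.

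There are three main limitations. First, the entanglement assumption covers protocols with memory, and so is stronger than low entanglement under memoryless pulses. It should not be expected to hold with polynomial $\chi$ in thermalizing systems at long times. Second, Eq. (8) compares with closed models, and a dissipative model can be much smaller. Third, we have not optimized the polynomial exponents or tested the algorithm numerically.

Theorem 1 applies to any simulator with computable matrix elements, so other representations may extend the method beyond one dimension. It remains open whether the factor $\sqrt N$ in Eq. (8) is necessary.

## Appendix A: Reachable states and leakage

The first lemma is the purification argument used by Kitaev and by Barnum, Saks and Szegedy [9], and applied to control by Yolcu [10].

**Lemma 1.** *For a projected model and any protocol, the marginals $\sigma_k$ of $u_k\phi_{k-1}$ on $S\otimes F_{k-1}$ satisfy*

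$$\sigma_k\ge0,\qquad\operatorname{Tr}\sigma_1=1,\qquad\operatorname{Tr}_S\sigma_{k+1}=\operatorname{Tr}_S(W_k\sigma_kW_k^\dagger)\quad(k<N).\tag{A1}$$

*Conversely, every solution of Eq. (A1) arises from a protocol with $\dim A=d\max_kR_k$, which can be computed in polynomial time.*

*Proof.* The unitary $u_{k+1}$ does not change the marginal on $F_k$, which gives Eq. (A1).

Conversely, choose purifications $\xi_k\in A\otimes S\otimes F_{k-1}$ of the $\sigma_k$, and choose $u_1$ with $u_1|0\rangle=\xi_1$. The vectors $W_k\xi_k$ and $\xi_{k+1}$ have the same marginal on $F_k$. Hence a unitary $u_{k+1}$ on $A\otimes S$, found by singular value decomposition, maps the first to the second. By induction, $u_k\phi_{k-1}=\xi_k$. ∎

The marginal of $\phi_k$ on $S\otimes F_k$ is $W_k\sigma_kW_k^\dagger$. Maximizing a linear function of these marginals is therefore an SDP, and so is maximizing $p=1-\operatorname{Tr}(W_N\sigma_NW_N^\dagger)$. The $W_k$ are contractions, so all traces are at most one. In particular, the set $\mathcal T_k$ of marginals of $\phi_k$ on $F_k$, taken over all protocols, is convex and compact.

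Exact SDP solutions are not needed. Relax the equalities in Eq. (A1) by $\eta$ in trace norm. The relaxed set is bounded and contains an explicit ball, so the ellipsoid method [24] optimizes over it to accuracy $\eta$, in time polynomial in its size and $\log(1/\eta)$. The squared Bures distance is at most the trace-norm distance. Uhlmann's theorem thus gives unitaries with $\|u_{k+1}W_k\xi_k-\xi_{k+1}\|\le\sqrt\eta$, and hence $\|u_k\phi_{k-1}-\xi_k\|\le k\sqrt\eta$. This is a valid protocol. For the normalized objectives used here, its value is within $O(N\sqrt\eta)$ of the optimum when $\eta\le N^{-2}$.

The next lemma contains a form of Gao's quantum union bound [25].

**Lemma 2.** *Let $T_k$ be contractions and $P_k$ orthogonal projectors. Starting from $x_0=y_0$, define*

$$x_k=T_kx_{k-1},\quad y_k=P_kT_ky_{k-1},\quad a_k=(1-P_k)x_k,\quad b_k=(1-P_k)T_ky_{k-1}.$$

*Then $\|x_k-y_k\|\le\sum_{j\le k}\|b_j\|$, and*

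$$\|x_k-y_k\|^2+\sum_{j\le k}\|a_j-b_j\|^2\le\sum_{j\le k}\|a_j\|^2.\tag{A2}$$

*Proof.* Put $e_k=x_k-y_k$. The first claim follows from $e_k=T_ke_{k-1}+b_k$.

For the second, $e_k=P_kT_ke_{k-1}+a_k$ is an orthogonal sum, and $(1-P_k)T_ke_{k-1}=a_k-b_k$. Therefore

$$\|e_k\|^2+\|a_k-b_k\|^2=\|T_ke_{k-1}\|^2+\|a_k\|^2\le\|e_{k-1}\|^2+\|a_k\|^2.$$

Summing over the steps gives Eq. (A2). ∎

For a projected model, take $T_k=U_ku_k$ and $P_k=w_kw_k^\dagger$. Then $x_k=\psi_k$ and $y_k=w_k\phi_k$. Since $T_k$ is unitary, $p=\sum_k\|b_k\|^2$. The first claim and the Cauchy–Schwarz inequality give

$$\|\psi_k-w_k\phi_k\|\le\sqrt{Np}.\tag{A3}$$

Combining Eq. (A2) with $\|b_k\|^2\le2\|a_k\|^2+2\|a_k-b_k\|^2$ gives

$$p\le4\sum_{k=1}^N\|(1-P_k)\psi_k\|^2.\tag{A4}$$

## Appendix B: The algorithm and the proof of Theorem 1

The parameters are those of Eq. (7). The algorithm maintains positive operators $C_1,\dots,C_N$ on $E$, initially zero.

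**Algorithm.**

1. Let the columns of $w_k$ be orthonormal eigenvectors spanning the eigenspaces of $C_k$ with eigenvalue above $\lambda$. Form the model (2).
2. Using Lemma 1, find a protocol whose leakage $p$ is within $\lambda$ of the maximum. If $p\le16\lambda$, go to step 4.
3. Simulate that protocol. Add $\hat\rho_k=\operatorname{Tr}_{AS}|\hat\psi_k\rangle\langle\hat\psi_k|$ to $C_k$ for every $k$, and return to step 1.
4. For each $k$, consider the following convex program on $F_k$:
$$\text{minimize }\operatorname{Tr}Q\quad\text{subject to}\quad0\le Q\le1,\quad\max_{\tau\in\mathcal T_k}\operatorname{Tr}(1-Q)\tau\le4\alpha^2.\tag{B1}$$
Find $0\le Q_k\le1$ whose trace is at most the optimum plus $1/2$, and which satisfies the last constraint with $9\alpha^2/2$ in place of $4\alpha^2$.
5. Let the columns of $v_k$ be orthonormal eigenvectors spanning the eigenspaces of $Q_k$ with eigenvalue above $1/2$, and set $v_0=1$. Return the projected model with isometries $w_kv_k$.

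In the first pass, $F_k=\{0\}$ for $k\ge1$ and every protocol has leakage one.

**Accuracy.** On reaching step 4, every protocol has leakage at most $17\lambda$. By Eq. (A3), the current model is accurate to $\sqrt{17N\lambda}=\alpha$.

The projector $v_kv_k^\dagger$ satisfies $1-v_kv_k^\dagger\le2(1-Q_k)$. Hence every protocol has $\|(1-v_kv_k^\dagger)\phi_k\|^2\le9\alpha^2$. Apply Eq. (A2) with $T_k=W_ku_k$ and the projectors $v_kv_k^\dagger$. The states $\phi_k'$ of the returned model then obey $\|\phi_k-v_k\phi'_k\|\le3\alpha\sqrt N$, so

$$\|\psi_k-w_kv_k\phi_k'\|\le\alpha+3\alpha\sqrt N\le\epsilon.$$

This argument does not use the accuracy of the simulator.

**Final dimension.** Put $r'=r(\alpha)$. The vector $w_k\phi_k$ is within $\alpha$ of $\psi_k$, which is within $\alpha$ of Schmidt rank at most $r'$. Thus $\operatorname{tail}_{r'}(\tau)\le4\alpha^2$ for every $\tau\in\mathcal T_k$. By Eq. (4) and the minimax theorem for a bi-affine function on compact convex sets,

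$$\min_{\substack{0\le Q\le1\\ \operatorname{Tr}Q\le r'}}\ \max_{\tau\in\mathcal T_k}\operatorname{Tr}(1-Q)\tau=\max_{\tau\in\mathcal T_k}\operatorname{tail}_{r'}(\tau)\le4\alpha^2.$$

The optimum of Eq. (B1) is therefore at most $r'$, and $\operatorname{Tr}Q_k\le r'+1/2$. Fewer than $2r'+1$ eigenvalues of $Q_k$ can exceed $1/2$. This proves Eq. (8).

**Intermediate dimensions.** Put $r=r(\delta)$ and $M_0=10NrL$. Suppose $M$ simulations have been completed, with $1\le M\le M_0$. Denote their exact states by $\psi_k^{(i)}$.

Consider the protocol that prepares a uniform superposition of $M$ labels in an extra memory register and runs protocol $i$ conditionally on label $i$. Its environment state is $M^{-1}\sum_i\rho_k^{(i)}$. By Eq. (5), there is a projector $\Pi_k$ on $E$ of rank at most $r$ with

$$\sum_{i=1}^M\|(1-\Pi_k)\psi_k^{(i)}\|^2\le M\delta^2.$$

Each simulated state is within $\delta$ of the exact one. The triangle inequality gives

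$$\operatorname{tail}_r(C_k)\le\operatorname{Tr}(1-\Pi_k)C_k\le4M\delta^2\le r\lambda.\tag{B2}$$

So at most $2r$ eigenvalues of $C_k$ exceed $\lambda$. By Lemma 1, the next protocol has $\dim A\le2dr$.

**Number of simulations.** Define

$$\Phi=\sum_{k=1}^N\ln\det(1+C_k/\lambda),$$

which is initially zero. Step 3 is executed only when $p>16\lambda$. With $P_k=w_kw_k^\dagger$, Eq. (A4) then gives

$$\Big(\sum_k\operatorname{Tr}(1-P_k)\hat\rho_k\Big)^{1/2}\ge\frac{\sqrt p}{2}-\sqrt N\,\delta\ge\sqrt\lambda.$$

Set $X_k=(\lambda+C_k)^{-1/2}\hat\rho_k(\lambda+C_k)^{-1/2}$, with $C_k$ taken before the update. By the choice of $P_k$, we have $1-P_k\le2\lambda(\lambda+C_k)^{-1}$, and hence $\sum_k\operatorname{Tr}X_k\ge1/2$. The update increases $\Phi$ by

$$\sum_k\ln\det(1+X_k)\ge\ln\Big(1+\sum_k\operatorname{Tr}X_k\Big)\ge\ln\frac32>\frac25.\tag{B3}$$

Suppose $M_0$ simulations were completed. Equation (B3) would give $\Phi>4NrL$.

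For an upper bound, note that $\operatorname{Tr}C_k\le M_0$. Apply concavity of the logarithm to the $r$ largest eigenvalues of each $C_k$. Apply $\ln(1+x)\le x$ and Eq. (B2) to the others. Since $N/\lambda\le e^L$,

$$\Phi\le Nr\Big[\ln\Big(1+\frac{M_0}{r\lambda}\Big)+1\Big]\le Nr\,[L+\ln(11L)+1].$$

The two bounds imply $3L<\ln(11L)+1$. This is false for $L\ge2$, while Eq. (7) gives $L\ge6$. The loop therefore ends after fewer than $M_0$ simulations.

**Implementation.** No matrix on $E$ is formed. We store $C_k=Y_kY_k^\dagger$, where the columns of $Y_k$ are the environment components of the simulated states. There are at most $2d^2rM_0$ columns. Let $z_j$ be orthonormal eigenvectors of the Gram matrix $Y_k^\dagger Y_k$, with eigenvalues $c_j$. The columns of $w_k$ are $Y_kz_j/\sqrt{c_j}$ for $c_j>\lambda$. Equation (2) then needs only matrix elements between stored vectors.

Step 2 is an SDP with $N$ blocks of size at most $2dr$. Step 4 is solved by the ellipsoid method, with the SDP of Lemma 1 as an approximate separation oracle. The slack allowed in that step absorbs the solver errors. All these costs are polynomial in $N$, $d$, $r$ and $L$. ∎

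## Appendix C: Simulation of the chain

**Proof of Theorem 2.** Set $t=\zeta/\sqrt\chi$. At a given bond, let $\mathcal S$ replace each Schmidt coefficient $s_j$ by $\max(s_j-t,0)$, without renormalizing. We use three properties of this map.

First, $\|\mathcal Sx-\mathcal Sy\|\le\|x-y\|$, because $\mathcal S$ is the proximal map of $t$ times the nuclear norm [22,26]. In particular, it does not increase norms.

Second, if $y$ is within $\zeta$ of Schmidt rank at most $\chi$, then

$$\|\mathcal Sy-y\|^2=\sum_j\min(s_j,t)^2\le\chi t^2+\zeta^2=2\zeta^2.\tag{C1}$$

Third, $\mathcal S$ does not increase the Schmidt rank at any other bond. Indeed, $\mathcal Sx$ can be obtained from $x$ by an operator acting only to the left of the bond, and also by one acting only to its right.

To simulate a protocol, apply single-site operations exactly, including the $u_k$. After each two-site gate, apply $\mathcal S$ at its bond. There are at most $nN$ such gates.

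Just after a gate in step $k$, the exact state has the same Schmidt coefficients at that bond as $\psi_k$, because no later gate of the step crosses the bond. Equation (C1) therefore applies to it. By the first property, each truncation increases the error by at most $\sqrt2\zeta$. After $g$ two-site gates the error is at most $\sqrt2g\zeta\le\delta$.

Just before truncation number $g$, the simulated state is within $\sqrt2(g-1)\zeta+\zeta\le\sqrt2g\zeta$ of Schmidt rank at most $\chi$. The number of its coefficients above $t$ is thus at most

$$\chi+\frac{2g^2\zeta^2}{t^2}\le\chi(1+2n^2N^2).$$

By the third property, this bounds all bond dimensions between gates. We obtain a $\delta$-simulator of cost $\operatorname{poly}(n,N,q,\chi,\dim A)$. Its environment components are MPSs. Each $U_k$ is a matrix product operator of bond dimension at most $q^2$, so all required contractions have polynomial cost.

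It remains to bound $r(\delta)$. On each side of the target, project $\psi_k$ on its $\chi$ leading Schmidt vectors. The two projectors commute and together remove squared norm at most $2\zeta^2\le\delta^2$. Hence $r(\alpha)\le r(\delta)\le\chi^2$. For an end site, one projector suffices and the bound is $\chi$. Theorem 1 now applies. Each column of the returned isometries is a sum of polynomially many of the stored MPSs. ∎

**Proof of Corollary 1.** (a) We use the standard tail estimate [5]. Let $p_1\ge p_2\ge\dots$ be the squared Schmidt coefficients, and put $Z=\sum_jp_j^a\le e^{(1-a)s}$. Then $p_{\chi+1}\le(Z/\chi)^{1/a}$, so

$$\sum_{j>\chi}p_j\le Zp_{\chi+1}^{1-a}\le(e^s/\chi)^{(1-a)/a}.$$

It suffices to take $\chi=\lceil e^s\zeta^{-2a/(1-a)}\rceil$.

(b) Let $\nu$ be the sum of the Schmidt coefficients across a weak bond. It is a norm of the state, equals one initially, and is unchanged by unitaries on either side, including the controls. By the Trotter formula and the triangle inequality, a gate on that bond multiplies $\nu$ by at most $\exp\sum_\mu|J_\mu|$. Hence $\nu\le e^\Gamma$.

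Any other bond splits its segment into two pieces, at least one of which does not contain the target. Expand the state in a basis of that piece. There are at most $2^\ell$ terms. Each has the same nuclear norm across the chosen bond as across the other boundary of the piece. That boundary is a weak bond or an end of the chain, so this norm is at most $e^\Gamma$.

Thus $\nu\le2^\ell e^\Gamma$ at every bond. The Rényi entropy of order $1/2$ equals $2\ln\nu\le2\ell\ln2+2\Gamma$, and part (a) applies. ∎

## Appendix D: Two examples

**Proof of Proposition 1.** Let $E$ be the direct sum of a counter, with basis $|j\rangle$ for $0\le j\le3m$, and an $m$-bit tape. Its dimension is $D=2^m+3m+1\le3\cdot2^m$. Take

$$\psi_E=\sqrt{1-2^{-m}}\,|0\rangle_{\rm counter}+2^{-m/2}|0^m\rangle_{\rm tape}.$$

The first $N-1$ gates are controlled by the value $x\in\{0,1\}$ of $S$.

- Step 1 multiplies the tape sector by $(-1)^x$.
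- Steps $2,\dots,3m+1$ add $x$ to the counter modulo $3m+1$.
- In the tape sector, step $k$ with $2\le k\le m+1$ adds $x$ to bit $k-1$.
- Step $N$ flips $S$ if the environment is in $|*\rangle=|3m\rangle_{\rm counter}$.

A clock register makes this evolution time independent without changing the nonzero spectra below. Under every protocol the tape sector has weight $2^{-m}$, so $r(2^{-m/2})\le3m+1$.

At tolerance $\epsilon_0$, the algorithm of Ref. [1] applies $\Psi_k$ and keeps the fewest leading eigenvectors for which the discarded weight is at most $\theta=\epsilon_0^2/N$. Write $P_k$ for its projectors, $\tilde\rho_k$ for its truncated states, and $\bar\rho_k$ for the states propagated without truncation. Spectral truncation decreases a positive operator, so induction gives $\tilde\rho_k\le\bar\rho_k$.

Step 1 dephases the two sectors, and $\bar\rho_k$ is diagonal for $1\le k<N$. At time $m+1$, each of the $2^m$ tape states has weight $4^{-m}$. If $\operatorname{rank}P_{m+1}\le2^{m-1}$, then

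$$1-N\theta\le\operatorname{Tr}\tilde\rho_{m+1}\le\operatorname{Tr}P_{m+1}\bar\rho_{m+1}\le1-2^{-m-1}.$$

Hence $\theta\ge2^{-m-1}/N$. Every retained eigenvalue exceeds $\theta/D$, since otherwise one more could have been discarded. It follows that $P_{N-1}\le(D/\theta)\bar\rho_{N-1}$. As $\langle*|\bar\rho_{N-1}|*\rangle\le8^{-m}$,

$$\langle*|P_{N-1}|*\rangle\le\frac D\theta\,8^{-m}\le6N2^{-m}.\tag{D1}$$

Now prepare $S$ in $|1\rangle$ and apply no further control. The true probability of the final flip is $1-2^{-m}$. Before the last step, the environment vector of the model has norm at most one and lies in the range of $P_{N-1}$. Its predicted flip probability is therefore bounded by Eq. (D1). ∎

**Proof of Proposition 2.** Take a graph with vertices $1,\dots,m$ and edge set $\mathcal E$. Let $S$ be a qubit. The environment is one site of dimension $4|\mathcal E|$. It holds an edge register in uniform superposition and two qubits $B_1,B_2$ in $|00\rangle$. The entanglement assumption holds with $\zeta=0$ and $\chi=4|\mathcal E|$.

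Put $N=2m$, and let $U_{2i-1}=U_{2i}$ be the following gate, controlled by the edge register. It swaps $S$ with $B_1$ if $i$ is the smaller endpoint of the edge, swaps $S$ with $B_2$ if $i$ is the larger endpoint, and otherwise does nothing.

Under a memoryless protocol, the branch of an edge $(i,j)$ with $i<j$ ends with $B_1B_2$ in the state $u_{2i}|0\rangle\otimes u_{2j}|0\rangle$. Take $O_N=(1-\sigma^z_{B_1}\sigma^z_{B_2})/2$ and all other $O_k=0$. Then

$$J=\frac1{|\mathcal E|}\sum_{(i,j)\in\mathcal E}\frac{1-z_iz_j}{2},\qquad z_i=\langle0|u_{2i}^\dagger\sigma^zu_{2i}|0\rangle\in[-1,1].$$

This expression is affine in each $z_i$. The variables can thus be rounded to $\pm1$, one at a time, without decreasing it. Its maximum is the largest fraction of edges in a cut, which is at least $1/2$. An additive error of $1/40$ would give a cut within a factor $19/20$ of the optimum. Achieving any constant factor above $16/17$ is NP-hard [27]. ∎
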